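# Borel sets whose Hölder self-maps are all trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balka constructed non-closed $F_\sigma$ and $G_\delta$ subsets of $\mathbb R$ on which every weak contraction is constant. We construct such sets on which every Hölder self-map, of any exponent and constant, is a truncation $x\mapsto\min(\max(x,a),b)$. The same holds for any prescribed countable family of moduli of continuity. The construction works in every connected, locally connected, complete separable metric space, and if the space has no cut point, only the constants and the identity remain. On the line we determine which sets the examples can avoid. We also show that no Borel subset of the line works for all moduli at once, and that the existence of an analytic one is independent of ZFC.

## 1. Introduction

### Previous results

A map $f$ is a *weak contraction* if $d(f(x),f(y))<d(x,y)$ whenever $x\ne y$.

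Elekes [6] found a non-closed $G_\delta$ subset of $\mathbb R$ on which every contraction is constant. He showed that no such set is both $F_\sigma$ and $G_\delta$. The strongest result of this kind for Borel subsets of the line that I know of is the following.

**Theorem (Balka [1]).** *There are a non-closed $F_\sigma$ set and a non-closed $G_\delta$ set in $\mathbb R$ on which every weakly contractive self-map is constant.*

Balka and Máthé [2] extended the underlying Hausdorff measure estimate to generic compact sets, again for weak contractions. Balka's property does not even exclude nontrivial isometries. His proof applies to a set of the form $\mathbb R\setminus(K+\mathbb Q)$, which is invariant under rational translations.

There are three further related results.

* In $\mathbb R^d$ with $d\ge2$, a planar Cook continuum minus a point admits only constant weak contractions (Maćkowiak and Dobrowolski, see [1]). This example is nowhere dense.
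* Geschke [8] partitioned $\mathbb R$ into two sets admitting only constant contractions, by diagonalising over continuous functions. Truncations already appear there as the exceptional maps. The method gives no control of descriptive complexity.
* Banakh, Mazurenko and Zavarzina [3] considered separable metric spaces in which every nonempty open set contains an uncountable compact set. By transfinite induction they found a dense subset whose only nonexpansive *bijection* is the identity. They also gave a dense $\sigma$-compact subset of $\mathbb R$ whose nonexpansive bijections are isometries.

### New results

A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A map $f$ *has modulus* $\omega$ on a set if $d(f(x),f(y))\le\omega(d(x,y))$ there. Given a nonempty family $\Omega$ of moduli, call $f$ an *$\Omega$-map* if on each bounded subset of its domain it has some modulus from $\Omega$. The countable family $\{kt^{1/k}:k\ge1\}$ captures all Lipschitz and Hölder maps.

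A continuous map $f:P\to P$ is a *collapse* if it is locally constant on the open set $\{x:f(x)\ne x\}$. The collapses of $\mathbb R$ are the *truncations*
$$x\mapsto\min(\max(x,a),b),\qquad a\in[-\infty,\infty),\quad b\in(-\infty,\infty],\quad a\le b$$
(see Lemma 1). They include the constants and the identity.

**Theorem A.** *Let $P$ be a connected, locally connected, complete separable metric space with more than one point. Let $\Omega$ be a countable family of moduli and $\nu$ a $\sigma$-finite Borel measure on $P$. There are sets $F\subseteq G\subseteq P$ such that*

* *$F$ is $\sigma$-compact and dense, and $\nu(P\setminus F)=0$;*
* *$G$ is a $G_\delta$ set with empty interior;*
* *every $\Omega$-map $F\to G$ extends to a collapse of $P$.*

**Corollary.** *Apply Theorem A to a countable family $\Omega\supseteq\{kt^{1/k}:k\ge1\}$, and let $F\subseteq X\subseteq G$, for example $X=F$ or $X=G$. Then $X$ is dense, non-closed and of full measure, and the following hold.*

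1. *If $P=\mathbb R$, the $\Omega$-maps $X\to X$ are exactly the truncations whose finite endpoints lie in $X$.*
2. *If $P$ has no cut point, every $\Omega$-map $X\to X$ is constant or the identity.*
3. *For every $P$, each $\Omega$-map $f:X\to X$ satisfies $f\circ f=f$. Hence it has a fixed point, it is the identity if it is injective, and it is constant if it is a weak contraction.*

Balka's theorem is the last clause of (3) for $P=\mathbb R$. The conclusion of (1) cannot be improved, since those truncations are $1$-Lipschitz self-maps of every $X\subseteq\mathbb R$. Part (2) applies to $\mathbb R^d$ for $d\ge2$, to every separable Banach space of dimension at least two, and to the Sierpiński carpet.

Call $X\subseteq\mathbb R$ *$\Omega$-rigid* if every $\Omega$-map $X\to X$ is the restriction of a truncation. A *scale* is a nonempty countable family of concave moduli, all satisfying $\omega(t)\ge t$, which is closed under composition. A set is *$\Omega$-null* if its Hausdorff measure $\mathcal H^\omega$ vanishes for every $\omega\in\Omega$. There are two main examples.

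* The Lipschitz scale is $\{kt:k\ge1\}$. Its null sets are the Lebesgue null sets.
* The Hölder scale is generated by $2t$ and $t+\sqrt t$. Its null sets are the sets of Hausdorff dimension zero.

**Theorem B.** *Let $M\subseteq\mathbb R$.*

1. *$M$ is disjoint from some dense Lipschitz-rigid $F_\sigma$ set if and only if $M$ is Lebesgue null.*
2. *For any scale $\Omega$, the set $M$ is disjoint from some dense $\Omega$-rigid $G_\delta$ set if and only if $M$ is covered by countably many compact $\Omega$-null sets.*

The last theorem shows that the Borel classes in Theorem A cannot be lowered, and that $\Omega$ cannot be replaced by the family of all moduli. Call $X\subseteq\mathbb R$ *uniformly rigid* if every uniformly continuous map $X\to X$ is the restriction of a truncation.

**Theorem C.** *Among subsets of $\mathbb R$ with at least two points:*

1. *no Lipschitz-rigid set is both $F_\sigma$ and $G_\delta$;*
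2. *no uniformly rigid set is coanalytic, so none is Borel;*
3. *an analytic uniformly rigid set exists if $V=L$, and none exists under Baumgartner's axiom.*

Part (1) is a simple variant of Elekes's result and is included for completeness.

Several ideas are borrowed. Removing a dense family of closed sets that cannot be covered by images of the removed set is due to Elekes [6]. Letting different pieces dominate at different scales, and passing to a $G_\delta$ hull, come from Balka [1]. The avoidance argument in Section 3 adapts the classical proof that a Cantor set does not have strong measure zero. For standard descriptive set theory we refer to [9].

## 2. Collapses

**Lemma 1.** *Let $f$ be a collapse of a connected, locally connected metric space $P$. Then $f\circ f=f$. If $P$ has no cut point, $f$ is constant or the identity. If $P=\mathbb R$, then $f$ is a truncation.*

*Proof.* Let $W$ be a component of $\{x:f(x)\neq x\}$. Then $W$ is open, and $f$ has a constant value $c$ on $\overline W$. We have $c\notin W$, because $W$ contains no fixed point. So $W\ne P$, and hence $\partial W\neq\emptyset$. Every point of $\partial W$ is fixed. Thus $\partial W=\{c\}$ and $f(c)=c$, which proves $f\circ f=f$.

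The set $W$ is clopen in $P\setminus\{c\}$. If the latter is connected, then $f\equiv c$. If $P=\mathbb R$, each such $W$ is an open half-line mapped to its endpoint, so $f$ is a truncation. ∎

The Corollary follows. If $f:X\to X$ is an $\Omega$-map, then $f|_F$ extends to a collapse by Theorem A, and this collapse agrees with $f$ on $X$ by density. For the last clause of (3), the range of an idempotent map consists of fixed points, while a weak contraction has at most one.

Lemma 1 also gives the following fact.

> **(2.1)** If $f:\mathbb R\to\mathbb R$ is continuous and not a truncation, there is an interval $A=[a,b]$ with $f(a)\ne f(b)$ and $f(A)\cap A=\emptyset$.

An $\Omega$-map from a dense subset of a complete space $P$ into $P$ is uniformly continuous on bounded sets. It therefore extends to an $\Omega$-map $P\to P$, which we denote by the same letter.

Throughout, $(n(s))_{s\ge1}$ is a fixed sequence of positive integers taking each value infinitely often.

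## 3. Proof of Theorem A

Write $\Omega=\{\omega_1,\omega_2,\dots\}$. Replacing $\nu$ by an equivalent measure, we may assume that it is finite. A *continuum* will mean a compact connected set with more than one point.

We use three classical theorems.

* A connected, locally connected, completely metrizable space is arcwise connected [10, §50].
* A separable metric space which is a countable union of closed zero-dimensional subsets is zero-dimensional [7, Theorem 1.3.1].
* If $Z$ is a zero-dimensional subset of a separable metric space, $C$ is closed and $U\supseteq C$ is open, then there is an open set $V$ with $C\subseteq V\subseteq U$ and $\partial V\cap Z=\emptyset$ [7, Theorem 1.2.11].

### 3.1. Test arcs

Fix a countable dense set $D\subseteq P$ and a countable base $\mathcal B$ of nonempty connected open sets. For each $B\in\mathcal B$ and each pair of distinct points of $D\cap B$, choose an arc in $B$ joining them. List these arcs as $A_1,A_2,\dots$.

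Since $P$ has no isolated points, every nonempty open set contains some $A_j$. A continuous map which is nonconstant on $B\in\mathcal B$ is nonconstant on some $A_j\subseteq B$.

Call a nonempty open set $V$ *good* if $\partial V\cap A_j$ is countable for every $j$.

> **(3.1)** If $C\neq\emptyset$ is closed and $U\supseteq C$ is open, there is a good $V$ with $C\subseteq V\subseteq U$.

Indeed, let $S$ be a countable set containing a dense subset of each $A_j$. The sets $A_j\setminus S$ are zero-dimensional and closed in $Z=\bigcup_j(A_j\setminus S)$. So $Z$ is zero-dimensional, and we can choose $V$ with $\partial V\cap Z=\emptyset$.

### 3.2. Bands

Write $V^r=\{x:d(x,V)\le r\}$. A *band* is a pair $b=(V,r)$ with $V$ good and $r>0$. Its *width* is $r$, and its *body* is the closed set $[b]=V^r\setminus V$.

A band $(V',r')$ *refines* $(V,r)$ if $V\subseteq V'$ and $(V')^{r'}\subseteq V^r$. Refinement is transitive and shrinks bodies.

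A continuum *crosses* $(V,r)$ if it meets both $V$ and $P\setminus V^r$. These two sets are open and disjoint, so the continuum then meets the body. It also crosses every refinement.

We refine bands in two ways.

**Thinning.** Replace $r$ by a smaller positive number. As $r\downarrow0$, the bodies decrease to $\partial V$. So if $A$ is compact and $O\supseteq A\cap\partial V$ is open, sufficient thinning gives $A\cap[b]\subseteq O$.

**Splitting.** By (3.1), choose a good $V'$ with
$$V^{r/2}\subseteq V'\subseteq\{x:d(x,V)<3r/4\}.$$
Replace $(V,r)$ by its two refinements $(V,r/4)$ and $(V',r/4)$. The function $d(\cdot,V)$ is at most $r/4$ on the first body and exceeds $r/2$ on the second. Hence no set of diameter less than $r/4$ meets both bodies.

Repeated splitting gives arbitrarily many refinements with disjoint bodies. In particular, every band has refinements whose bodies have arbitrarily small $\nu$-measure.

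For each $p\in D$ and rational $r>0$, choose a good $V$ which contains the closed $r$-ball about $p$ and lies in the open $2r$-ball about $p$. List the resulting bands $(V,r)$ as $b_1,b_2,\dots$. Since $V^r$ lies in the closed $3r$-ball about $p$, some two of these bands have disjoint bodies. For the same reason:

> **(3.2)** If a continuum $\Gamma$ meets an open set $U$, then $\Gamma$ crosses some $b_n$ with $[b_n]\subseteq U$.

### 3.3. The construction

For each $n$ we maintain a finite family $\mathcal F_n$ of bands, initially $\{b_n\}$. A band is only ever replaced by one or more of its refinements.

At stage $s$, put $n=n(s)$ and $L_s=A_1\cup\dots\cup A_s$, and let $\rho$ be the least width in $\mathcal F_n$. Perform four steps.

1. The set
$$T=L_s\cap\bigcup\{\partial V:(V,r)\in\mathcal F_m,\ m\le s,\ m\ne n\}$$
is countable and compact. Choose a sequence $t_1,t_2,\dots$ in $P$ containing all its points. Choose open sets $W_i\ni t_i$ with
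$$\operatorname{diam}W_i\le2^{-s-i},\qquad \max_{k\le s}\omega_k(\operatorname{diam}W_i)<4^{-i}\rho .$$
By compactness, $T\subseteq O_s:=W_1\cup\dots\cup W_q$ for some $q\ge 1$.

2. For $m\le s$ with $m\ne n$, thin each $b\in\mathcal F_m$ so that $L_s\cap[b]\subseteq O_s$.

3. Split every band in $\mathcal F_n$, then split all the resulting bands, and so on, for $q$ rounds in total.

4. Replace each band of $\mathcal F_n$ by a refinement, so that the union of the bodies has $\nu$-measure at most $1/s$.

This stage has the following property.

> **(3.3)** Suppose $A\subseteq P$ and $f:A\to P$ has modulus $\omega_k$, where $k\le s$. Each band in $\mathcal F_{n(s)}$ before stage $s$ has a refinement in $\mathcal F_{n(s)}$ after stage $s$ whose body misses $f(A\cap O_s)$.

Indeed, a band split in round $i$ has width at least $4^{-(i-1)}\rho$, while $f(A\cap W_i)$ has diameter less than $4^{-i}\rho$. So one of the two new bodies misses $f(A\cap W_i)$. Follow such a band in each round, and then take its refinement from step 4.

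### 3.4. The sets

Let $K_n$ be the intersection, over all stages, of the union of the bodies in $\mathcal F_n$. It is a closed subset of $[b_n]$, and $\nu(K_n)=0$. Define the $G_\delta$ sets
$$N_n=\bigcap_{k\ge1}\ \bigcup_{s\ge k,\ n(s)=n}O_s,\qquad N=\bigcap_{n\ge1}(K_n\cup N_n),\qquad G=P\setminus\bigcup_{n\ge1}K_n. \tag{3.4}$$
The set $F_0=\bigcup_j(A_j\setminus N)$ is $\sigma$-compact.

*We have $F_0\subseteq G$.* By step 2, $A_j\cap K_m\subseteq N_n$ whenever $n\ne m$. Hence $A_j\cap K_m\subseteq N$ for all $j$ and $m$.

*The set $F_0$ is dense.* Two of the sets $K_n$ are disjoint, so $N\subseteq\bigcup_nN_n$. Thus $N\subseteq\bigcup_{s\ge k}O_s$ for every $k$, and step 1 gives $\mathcal H^1(N)=0$. Every arc has positive $\mathcal H^1$-measure, so $F_0$ meets every $A_j$.

*The set $G$ has empty interior.* By (3.2), any arc crosses some $b_n$. It then meets a body of $\mathcal F_n$ at every stage, so by compactness it meets $K_n$. Every nonempty open set contains an arc.

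Finally, $\nu(P\setminus G)=0$. By inner regularity there is a $\sigma$-compact set $F_1\subseteq G$ of full measure. Put $F=F_0\cup F_1$.

### 3.5. Rigidity

Let $f:F\to G$ be an $\Omega$-map, extended to $P$, and suppose it is not a collapse. Then there is $B\in\mathcal B$ such that $f(B)\cap B=\emptyset$ and $f|_B$ is nonconstant. Hence for some test arc $A=A_j$, the image $f(A)$ is a continuum disjoint from $A$.

Choose $k$ such that $f|_A$ has modulus $\omega_k$. By (3.2), choose $n$ such that $f(A)$ crosses $b_n$ and $[b_n]\cap A=\emptyset$.

Put $c_0=b_n$. For each $s\ge1$ choose a refinement $c_s$ of $c_{s-1}$ which belongs to $\mathcal F_n$ after stage $s$. By (3.3), we can arrange that
$$[c_s]\cap f(A\cap O_s)=\emptyset\qquad\text{whenever }s\ge k\text{ and }n(s)=n. \tag{3.5}$$
The continuum $f(A)$ crosses every $c_s$. So the compact sets $f(A)\cap[c_s]$ are nonempty and decreasing, and there is $a\in A$ with
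$$f(a)\in\bigcap_s[c_s]\subseteq K_n.$$

By (3.5), $a\notin N_n$. Also $a\notin K_n$, since $K_n\subseteq[b_n]$. Hence $a\in A\setminus N\subseteq F$, and so $f(a)\in G$. This contradicts $f(a)\in K_n$. ∎

## 4. Proof of Theorem B

### 4.1. Necessity

**Lemma 2.** *Let $X\subseteq\mathbb R$ be dense in an open interval $J$, and let $K\subseteq J\setminus X$ be compact. Let $u:\mathbb R\to\mathbb R$ be continuous, nonconstant, and locally constant off $K$. Then there is a $\frac34$-Lipschitz map $g:\mathbb R\to\mathbb R$ such that $g\circ u$ maps $X$ into $X$ and agrees on $X$ with no truncation.*

*Proof.* The function $u$ is bounded and $u(X)$ is countable. List $u(X)$ without repetition as $d_1,d_2,\dots$. Fix $c\in J$. Take $0<\eta\le\frac12$ so small that $g_0(t)=c+\eta t$ satisfies $[g_0(t)-\eta,g_0(t)+\eta]\subseteq J$ for all $t\in u(\mathbb R)$.

Define $g_i=g_{i-1}+\varphi_i$, where $\varphi_i$ is a multiple of a tent function centred at $d_i$ and vanishing at $d_1,\dots,d_{i-1}$. Choose it so that $g_i(d_i)\in X$, and so that its supremum norm and Lipschitz constant are at most $2^{-i-1}\eta$. This is possible because $g_{i-1}(d_i)\in J$ and $X$ is dense in $J$.

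The limit $g$ maps $u(X)$ into $X$, and its difference quotients lie in $[\eta/2,3\eta/2]$. So $g\circ u$ is nonconstant on $J$, yet locally constant on the dense open subset $J\setminus K$. No truncation behaves this way on $J$. By density, none agrees with $g\circ u$ on $X$. ∎

Let $X$ be dense in $\mathbb R$ and $\Omega$-rigid. Suppose a compact set $K\subseteq\mathbb R\setminus X$ has $\mathcal H^\omega(K)>0$ for some $\omega\in\Omega$. The Hausdorff content $\mathcal H^\omega_\infty(K)$ is then positive and finite. Put
$$u(x)=\mathcal H^\omega_\infty\big(K\cap(-\infty,x]\big).$$
This function is nonconstant and locally constant off $K$. By subadditivity it has modulus $\omega$. The map $g\circ u$ of Lemma 2 also has modulus $\omega$, contradicting rigidity.

So every compact subset of $\mathbb R\setminus X$ is $\Omega$-null. In (1), inner regularity shows that $\mathbb R\setminus X$ is Lebesgue null. In (2), $\mathbb R\setminus X$ is a countable union of compact sets. This proves necessity in both cases.

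### 4.2. Preparations for sufficiency

Let $\Omega$ be the Lipschitz scale in case (1), and the given scale in case (2). Composing initial segments of an enumeration of $\Omega$ gives moduli $\omega_1\le\omega_2\le\cdots$ in $\Omega$ such that each member of $\Omega$ is bounded by one of them. In case (2), enlarge $M$ to an increasing union of compact $\Omega$-null sets $M_k$.

In both cases there are open intervals $I_1,I_2,\dots$ such that
$$\text{each point of }M\text{ lies in infinitely many }I_j,\qquad \sum_j\omega(|I_j|)<\infty\ \text{ for all }\omega\in\Omega. \tag{4.1}$$
In case (1) this is a standard property of null sets. In case (2), cover $M_k$ by finitely many open intervals with $\sum\omega_k(|I|)<2^{-k}$, and concatenate these covers.

For a measure $\mu$ on $\mathbb R$ and $t>0$, put
$$Q_\mu(t)=\sup_x\mu\big((x,x+t)\big).$$
A *block measure* is normalised Lebesgue measure on a finite union of disjoint compact intervals of equal positive length. These intervals are its *blocks*.

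**Lemma 3.** *Let $\mu$ be a block measure with $p$ blocks of length $l$. Let $\omega\in\Omega$ and $0<\varepsilon<pl$. For each integer $q\ge1$ there is a block measure $\mu^q$, with support inside that of $\mu$, whose blocks $B$ satisfy $\sum_B\omega(|B|)=\varepsilon$, and such that*
$$|Q_{\mu^q}(t)-Q_\mu(t)|\le\frac2{pq},\qquad Q_{\mu^q}(t)\le\frac{3\omega(t)}{\varepsilon}\qquad(t>0).$$

*Proof.* Choose $r>0$ with $\omega(r)=\varepsilon/(pq)$. Then $r\le\omega(r)<l/q$. Divide each block of $\mu$ into $q$ equal cells. The blocks of $\mu^q$ are the initial subintervals of length $r$ of these cells.

Both measures give each cell mass $1/(pq)$, and an interval partially covers at most two cells. This gives the first inequality.

For $t\le r$, concavity gives
$$Q_{\mu^q}(t)\le\frac{t}{pqr}\le\frac{\omega(t)}{pq\,\omega(r)}=\frac{\omega(t)}\varepsilon .$$
For $t\ge r$, the first inequality gives
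$$Q_{\mu^q}(t)\le\frac t{pl}+\frac{2\omega(r)}\varepsilon\le\frac{3\omega(t)}\varepsilon.\qquad∎$$

### 4.3. The construction

List the nondegenerate compact intervals with rational endpoints as $J_1,J_2,\dots$. We maintain block measures $\mu_n$, starting with normalised Lebesgue measure on $J_n$.

At stage $s$ we define a family $\mathcal U_s$, consisting of a tail of $(I_j)$ and finitely many further open intervals. We ensure that, at that stage and at every later one,
$$\sum_{I\in\mathcal U_s}Q_{\mu_{n(s)}}\big(\omega_s(|I|)\big)<2^{-s}. \tag{4.2}$$

At stage $s$, let $n=n(s)$, and let $\Delta\ge1$ bound the density of the current $\mu_n$. Choose $0<\varepsilon<2^{-s}/(s\Delta)$ smaller than the length of the support of each $\mu_m$ with $m\le s$. For each $m\le s$ with $m\neq n$, replace $\mu_m$ by the measure $\mu_m^q$ of Lemma 3, applied with $\omega_s$ and $\varepsilon$.

For large $q$, this preserves the finitely many inequalities (4.2) from stages $s'<s$. Indeed, their terms converge to the old terms as $q\to\infty$. They are also dominated by
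$$\frac3\varepsilon(\omega_s\circ\omega_{s'})(|I|),\qquad I\in\mathcal U_{s'},$$
which is summable by (4.1). So dominated convergence applies. Fix such a $q$.

Let $\mathcal U_s$ consist of slight open enlargements of all the blocks of these new measures, together with a sufficiently late tail of $(I_j)$. By the choice of $\varepsilon$ we can arrange that
$$\sum_{I\in\mathcal U_s}\omega_s(|I|)<2^{-s}/\Delta. \tag{4.3}$$
Since $Q_{\mu_n}(t)\le\Delta t$, this gives (4.2) for $s$ and completes the stage.

Let $K_n\subseteq J_n$ be the intersection of the successive supports of $\mu_n$. Let $\bar\mu_n$ be a weak subsequential limit of the successive measures $\mu_n$. It is a probability measure on $K_n$. The quantity $Q_\mu(t)$ is weakly lower semicontinuous in $\mu$, so Fatou's lemma gives
$$\sum_{I\in\mathcal U_s}Q_{\bar\mu_{n(s)}}\big(\omega_s(|I|)\big)\le2^{-s}. \tag{4.4}$$

Put $O_s=\bigcup\mathcal U_s$. Define $N_n$, $N$ and $G$ by (3.4) with $P=\mathbb R$, and let $F=\mathbb R\setminus N$.

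Every $O_s$ contains $M$, and $K_m\subseteq N_n$ for $m\ne n$. Therefore $F\subseteq G\setminus M$. Two of the $K_n$ are disjoint, so $N\subseteq\bigcup_nN_n$, which is Lebesgue null by (4.3). Thus $F$ is a dense $F_\sigma$ set.

### 4.4. Rigidity

Suppose an $\Omega$-map $f:F\to G$, extended to $\mathbb R$, is not a truncation. Take $A$ as in (2.1), and choose $n$ with $J_n\subseteq f(A)$.

Every $y\in K_n$ equals $f(a)$ for some $a\in A$. Since $y\notin G$, we have $a\in N$. Since $A\cap J_n=\emptyset$, we have $a\notin K_n$, and so $a\in N_n$. Consequently, for every $k$,
$$K_n\subseteq\bigcup_{s\ge k,\ n(s)=n}\ \bigcup_{I\in\mathcal U_s}f(A\cap I).$$

Choose $k\ge3$ such that $f|_A$ has modulus $\omega_k$. Each set $f(A\cap I)$ above is covered by two open intervals of length $\omega_s(|I|)$. By (4.4),
$$1=\bar\mu_n(K_n)\le\sum_{s\ge k}2^{1-s}\le\tfrac12,$$
a contradiction.

So every set between $F$ and $G$ is $\Omega$-rigid. In case (1) take $F$. In case (2) take $G\setminus M$, which is $G_\delta$ because $M$ is $\sigma$-compact. ∎

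## 5. Proof of Theorem C

Let $X\subseteq\mathbb R$ have at least two points, and suppose every globally Lipschitz self-map of $X$ is the restriction of a truncation. This holds for both Lipschitz-rigid and uniformly rigid sets. Let $J$ be the interior of the convex hull of $X$, and put $E=J\setminus X$.

**Part (1).** Suppose an interval $(a,b)\subseteq J$ misses $X$. Choose $x\le a$ and $y\ge b$ in $X$. Send $X\cap(-\infty,a]$ to $y$ and the rest of $X$ to $x$. This map is Lipschitz and is not a truncation, a contradiction. So $X$ is dense in $J$.

Also, $X$ contains no interval. Otherwise a nontrivial piecewise linear homeomorphism supported in that interval would preserve $X$. So $E$ is dense in $J$ as well. By Baire's theorem, $X\cap J$ and $E$ cannot both be $G_\delta$.

**Part (2).** Now let $X$ be uniformly rigid. We make two observations.

*(a) The set $E$ contains no Cantor set.* Otherwise apply Lemma 2 to the distribution function of a nonatomic probability measure on that Cantor set. The resulting self-map of $X$ is uniformly continuous and is not a truncation.

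*(b) There is no bounded open interval $I\subseteq J$ such that the sets $E\cap I'$, for nonempty open intervals $I'\subseteq I$, are all order-isomorphic.* Otherwise write $I=(a,d)$ and choose $b<c$ in $X\cap I$. Take order isomorphisms
$$E\cap(a,b)\to E\cap(a,c),\qquad E\cap(b,d)\to E\cap(c,d).$$
Since $E$ is dense in $J$, they extend to an increasing homeomorphism $h$ of $\mathbb R$ which is the identity outside $I$. We have $h(X)=X$ and $h(b)=c$. The map $h$ is uniformly continuous. On $J$ it is injective but not the identity, so it agrees with no truncation on $X$.

Any two countable dense linear orders without endpoints are isomorphic. So (b) implies that $E$ is uncountable in every subinterval of $J$. By (a) and the perfect set theorem, $E$ is not analytic. Hence $X$ is not coanalytic.

**Part (3), nonexistence.** Baumgartner's axiom says that any two subsets of $\mathbb R$ which have exactly $\aleph_1$ points in every nonempty open interval are order-isomorphic. It is consistent relative to ZFC [4].

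Suppose $X$ is analytic and uniformly rigid. Then $E$ is coanalytic, so it is a union of $\aleph_1$ Borel sets. By (a), each of them is countable. Thus $E$ has exactly $\aleph_1$ points in every open subinterval of $J$. Baumgartner's axiom now contradicts (b).

**Part (3), existence.** Carroy, Levine and Notaro [5, Theorem C] proved that if every real is constructible, then there is a coanalytic entangled set of reals $Z_0$. We need only that $Z_0$ is uncountable and has the following consequence of $2$-entangledness.

> **(5.1)** There is no strictly monotone bijection between two disjoint uncountable subsets of the set.

We first make the set uncountable in every interval. Passing to a subset, assume $Z_0$ is bounded. Its set $C$ of condensation points is compact and perfect, and $Z_0\setminus C$ is countable. Let $u$ be the distribution function of a nonatomic probability measure with support $C$. Let $C'$ be $C$ without the endpoints of its complementary intervals.

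The map $u:C'\to(0,1)$ is continuous and strictly increasing. Therefore $u(Z_0\cap C')$ satisfies (5.1), and it is coanalytic by the Lusin–Suslin theorem. For each nonempty open interval $I\subseteq(0,1)$, the open set $u^{-1}(I)$ meets $C$. So $I$ contains uncountably many points of $u(Z_0\cap C')$.

Applying an increasing homeomorphism $(0,1)\to\mathbb R$, we obtain a coanalytic set $Z$ which satisfies (5.1) and is uncountable in every interval. By (5.1), $Z$ contains no interval. Hence $X=\mathbb R\setminus Z$ is analytic and dense.

A uniformly continuous map $f:X\to X$ extends continuously to $\mathbb R$, and the extension satisfies $f^{-1}(Z)\subseteq Z$. Suppose it is not a truncation, and take $A=[a,b]$ as in (2.1). Let $I$ be the open interval between $f(a)$ and $f(b)$. It is disjoint from $A$. By the intermediate value theorem,
$$y\mapsto\min\{x\in A:f(x)=y\}$$
is strictly monotone on $I$. It maps the uncountable set $Z\cap I$ into $Z\cap A$, contradicting (5.1). So $X$ is uniformly rigid. ∎
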